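# Reversal Law and Unbounded Ratchet Enhancement for Swarmalator Gels on Asymmetric Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations of run-and-tumble swarmalators on a sawtooth substrate found that the active gel barely ratchets or drifts weakly backward at moderate motor force, yet is the fastest state at large motor force. We derive all three behaviors, with explicit error bounds, for a gel that forms a band parallel to the substrate troughs. For a wide band and long runs we obtain the velocity as a single explicit average. Its sign is that of $\sin(2\pi w/a)$, where $w$ is the band width and $a$ is the substrate period, for every substrate asymmetry and every motor force above threshold. In a window of motor forces the same law holds for all run times. We then prove that the microscopic model, at the interaction parameters of the simulated gel, has bands of arbitrary size that persist forever under sufficiently weak motor and substrate forces. One such gel can reverse any prescribed number of times as $a$ is varied. A gel of $N$ disks can be exponentially slow in $N$, or can outrun an isolated disk by a factor of order $\sqrt N$ in either direction.

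## I. Introduction

Self-propelled particles convert stored energy into persistent motion, which allows them to organize in ways that equilibrium particles cannot [1]. A standard example is motility-induced phase separation (MIPS), in which repulsive disks condense into dense clusters [2].

Swarmalators carry an oscillator phase that both controls and responds to their motion [3]. Adorjáni *et al.* [4] added finite-range swarmalator rules to run-and-tumble disks and found labyrinths, several variants of MIPS, and an active gel in which the disks synchronize and attract each other.

On an asymmetric substrate, unbiased nonequilibrium forces produce a drift [5]. The drift of a single active particle has been calculated in several settings [6], including a recent theory of enhancement and reversal under cyclic activity [7]. Interactions can cause repeated reversals in externally driven ratchets [8]. Simulations of active systems show reversals for repulsive disks [9] and enhanced rectification for chains [10]. The closest theoretical work to ours is that of Craig, Zuckermann, and Linke [11]. They explained reversals of a rigid chain in a flashing ratchet through the effective potential of its center of mass, whose asymmetry can be opposite to that of the substrate. We use this idea below.

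Albert *et al.* [12] simulated the Adorjáni model on a sawtooth and showed that swarmalator interactions can suppress, enhance, or reverse the ratchet effect. The gel did all three. Its reversal was very weak, however, and they gave no quantitative criterion for the direction of motion or the size of the enhancement.

Here we obtain both for gel bands. We derive the velocity, prove a law for its sign, and locate the reversals. Rigidity is not assumed: we prove from the swarmalator equations that suitable bands exist and are stable under weak forcing. It follows that the reversed motion need not be weak, since it can exceed the forward motion of an isolated disk by an arbitrarily large factor. All of our results are analytical.

## II. Model

We use the model of Refs. [4,12], with $N$ disks of unit radius and unit damping in a periodic $L_x\times L_y$ box:

$$
\dot{\mathbf r}_i=f_m(\cos\theta_i,\sin\theta_i)+F(x_i)\hat{\mathbf x}+\sum_{j\ne i}\left[J\cos(\phi_j-\phi_i)H(r_{ij})-k(2-r_{ij})_+\right]\hat{\mathbf r}_{ij},
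\tag{1}
$$

$$
\dot\phi_i=K\sum_{j\neq i}G(r_{ij})\sin(\phi_j-\phi_i).
\tag{2}
$$

Here $\hat{\mathbf r}_{ij}$ points from $i$ to $j$ and $z_+=\max(z,0)$. For $r\le2$, $H=0$ and $G=1$. For $2<r\le4$, $H=(r-2)/2$ and $G=(4-r)/2$. Both vanish for $r>4$. The simulated gel has $k=20$ and $J=K=1$.

Each run has an independent uniform direction $\theta_i$ and a duration uniform in $[\tau,2\tau]$. We take the tumbling processes to be stationary. They are time reversible and mixing, so averages over successive time blocks converge almost surely to expectation values, denoted $\mathbb E$.

The substrate has period $a$, which divides $L_x$. Its force is $F=f$ on a steep segment of length $pa$, with $0<p<1/2$, and $F=-g$ elsewhere, with $g=fp/(1-p)$. At a corner, $F$ may take any intermediate value. The easy direction is $+x$. In the notation of Ref. [12], $a=a_r$, $f=f_r^{\max}$, and $p=1-r_r$.

The pair forces cancel in the equation for the unwrapped center of mass $X$:

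$$
\dot X=\xi(t)+\frac1N\sum_iF(x_i),\qquad \xi=\frac{f_m}{N}\sum_i\cos\theta_i .
\tag{3}
$$

The drive $\xi$ is symmetric, with variance $\sigma^2=f_m^2/2N$. The ratchet velocity $V=\langle V_x\rangle$ is the long-time value of $X(t)/t$. Our statements about $V$ hold almost surely for every limit point of this ratio.

We call a trajectory a *band* of width $w$ and roughness $\delta\le a/2$ if its ordered coordinates $x_{(1)}\le\dots\le x_{(N)}$ satisfy, at all times,

$$
\left|x_{(i)}-X-w\left(s-\tfrac12\right)\right|\le\delta\quad\text{for}\quad \frac{i-1}{N}\le s\le\frac iN .
\tag{4}
$$

This constrains only the density profile. The disks may vibrate or exchange places.

## III. Results

We first find how the velocity of any band depends on the substrate spacing, motor force, and run time. We then construct bands that solve Eqs. (1) and (2), and finally vary the number of disks.

By Eq. (4), the fraction of disks in any interval differs by at most $2\delta/w$ from that of a uniform layer of width $w$. At most $w/a+3$ steep segments lie within $\delta$ of this layer. Equation (3) therefore gives

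$$
|\dot X-\xi(t)-F_w(X)|\le\eta,\qquad \eta=\frac{2f\delta}{1-p}\left(\frac1a+\frac3w\right),
\tag{5}
$$

where $F_w(X)$ is the average of $F$ over $[X-w/2,X+w/2]$.

Let $q$ be the distance from $w/a$ to the nearest integer, and define

$$
S=\operatorname{sgn}\sin\frac{2\pi w}{a},\quad c=\frac{fa}{(1-p)w},\quad \xi_1=cpq,\quad \xi_2=c\,[\min(p,q)-pq].
\tag{6}
$$

Unless stated otherwise we take $0<q<1/2$, so that $0<\xi_1<\xi_2$.

Complete periods contribute nothing to $F_w$. For $S=1$ we thus have $F_w=c(O-pq)$, where $O$ is the overlap of two arcs of lengths $p$ and $q$ on a circle of unit circumference. As $X$ crosses one period:

- $F_w=-\xi_1$ on a fraction $1-p-q$ of the period;
- $F_w=\xi_2$ on a fraction $|p-q|$;
- the remaining values are uniform on $(-\xi_1,\xi_2)$, with density $2/c$.

For $S=-1$ the band covers a whole number of periods *minus* a length $qa$. Then $F_w$ is a translate of the negative of the function just described. Arguments for $S=1$ carry over to $S=-1$ on replacing $X$ by $-X$.

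**Substrate spacing.** Define $v(\xi)=0$ for $-\xi_2\le\xi\le\xi_1$, and otherwise

$$
\frac1{v(\xi)}=\frac{1-p-q}{\xi-\xi_1}+\frac{|p-q|}{\xi+\xi_2}+\frac2c\ln\frac{\xi+\xi_2}{\xi-\xi_1}.
\tag{7}
$$

Let $V_*=\mathbb E\,v(\xi)$ and $\varpi(h)=v(\xi_1+h)-v(-\xi_2-h)$. Note that $\varpi(h)\to0$ as $h\to0^+$.

*For any band with $\sigma\tau\ge a$,*

$$
|V-SV_*|\le\varpi(\eta+3\zeta)+\zeta,\qquad \zeta=(a\sigma^2/\tau)^{1/3}.
\tag{8}
$$

*Moreover, $V_*>0$ whenever $f_m>\xi_1$, and $V_*=0$ otherwise.*

For small roughness and long runs, a band above threshold therefore obeys the reversal law

$$
\operatorname{sgn}V=\operatorname{sgn}\sin(2\pi w/a).
\tag{9}
$$

To prove this, take $S=1$ and let an overbar denote an average over one period. Under a constant drive $\xi$, the solution of $\dot Y=\xi+F_w(Y)$ is pinned if $-\xi_2\le\xi\le\xi_1$. Otherwise its inverse mean velocity is $\overline{(\xi+F_w)^{-1}}$, which equals Eq. (7). In both cases its displacement in a time $T$ is within $a$ of $v(\xi)T$.

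With $y=\xi+F_w>0$, the Cauchy–Schwarz inequality gives

$$
v''=2v^3\left[\left(\overline{y^{-2}}\right)^2-\overline{y^{-1}}\;\overline{y^{-3}}\right]\le0 .
$$

The same argument applies to $|v|$ on the negative branch. Hence $\varpi$ is increasing and concave, and $|v(\xi\pm h)-v(\xi)|\le\varpi(h)$ for all $\xi$.

Now divide time into blocks of length $T=a/\zeta\le\tau$. Each disk tumbles at most once in a block, and the expected number of tumbles is $2NT/3\tau$. Given the tumble times, the jumps of $\xi$ are independent, with mean zero and variance $f_m^2/N^2$. For $Z=\sup_{0\le t\le T}|\xi(t)-\xi(0)|$, Doob's inequality gives

$$
\mathbb EZ^2\le4\,\frac{f_m^2}{N^2}\,\frac{2NT}{3\tau}=\frac{16}{3}\zeta^2 ,
$$

so $\mathbb EZ<3\zeta$. Within the block, $X$ lies between the solutions with constant drives $\xi(0)\pm(\eta+Z)$. Therefore

$$
\left|\frac{X(T)-X(0)}{T}-v(\xi(0))\right|\le\varpi(\eta+Z)+\zeta .
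$$

Averaging over blocks and applying Jensen's inequality proves Eq. (8).

Since $\xi$ is symmetric with support $[-f_m,f_m]$, the claim about $V_*$ follows if $v(\xi)+v(-\xi)>0$ for all $\xi>\xi_1$. This is immediate for $\xi\le\xi_2$. For $\xi>\xi_2$ we use $\overline{F_w}=0$ to write

$$
\frac1{|v(-\xi)|}-\frac1{v(\xi)}=2\,\overline{F_w\left[\frac1{\xi^2-F_w^2}-\frac1{\xi^2-\xi_1^2}\right]}.
\tag{10}
$$

The averaged expression vanishes on the plateau $F_w=-\xi_1$. It is odd in $F_w$, so the uniform part on $(-\xi_1,\xi_1)$ contributes zero. It is positive for all remaining values, which satisfy $F_w>\xi_1$. Equation (10) is thus positive, which completes the proof.

**Motor force.** Two further statements hold for every run time.

*If $\xi_1+\eta<f_m<\xi_2-\eta$, then $SV>0$. If $\eta<\xi_1$, then for any $f_m$,*

$$
|V|\le\frac{f_m}{p+q-4pq}\exp\left[-\frac{N(\xi_1-\eta)^2}{f_m^2}\right].
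\tag{11}
$$

Again take $S=1$. In the stated window, Eq. (5) gives $\dot X>0$ near every maximum of $F_w$, so $X$ never retreats by more than $a$. Choose $\mu>0$ with $\xi_1+\eta+\mu<f_m$. With positive probability, all motors point close enough to $+x$ that $\xi>\xi_1+\eta+\mu$ throughout a block of length $2a/\mu$. Such blocks occur with positive frequency and each advances $X$ by at least $2a$. Hence $V>0$.

For Eq. (11), let $I$ be the set where $F_w=-\xi_1$. By the chain rule, the time average of $\dot X\,\mathbf 1_I(X)$ is $(1-p-q)V$. Equation (5) then gives

$$
(1-p-q)V\le\mathbb E(\xi-\xi_1+\eta)_+\le f_m\Pr(\xi>\xi_1-\eta).
$$

The set where $F_w\ge\xi_1$ occupies a fraction $p+q-4pq<1-p-q$ of the period, and bounds $-V$ in the same way. The Chernoff bound, with $\mathbb Ee^{\lambda\cos\theta}\le e^{\lambda^2/4}$, yields Eq. (11).

As an example, take the asymmetry $p=0.2$ used in Ref. [12] and $w=3a/4$. Then $S=-1$, $\xi_1=f/12$, and $\xi_2=g=f/4$. For $f/12+\eta<f_m<f/4-\eta$, an isolated disk never leaves its trough, while the band moves in the hard direction for every $\tau$.

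**Run time.** The zeros in Eq. (9), and the antisymmetry about them, do not require long runs. For $\eta<c$, let $\epsilon=2c/\ln(c/\eta)+\sqrt{c\eta}$, which vanishes with the roughness.

*Consider two bands with equal $N,f_m,\tau,a,p,q,c$ and opposite $S$, both satisfying Eq. (5) with the same $\eta$. Their velocities obey $|V+V'|\le2\epsilon$. If $w$ is a multiple of $a/2$, then $|V|\le\epsilon$.*

We adapt the time-reversal argument for overdamped ratchets [13]. Let $\Psi$ be the time-$T$ map of $\dot Y=\xi(t)+F_w(Y)$, and let $D$ be the average of $\Psi(y)-y$ over one period. The map is increasing and commutes with translation by $a$, so $|\Psi(y)-y-D|\le a$. Since $F_w$ has Lipschitz constant $c/a$, Gronwall's inequality and block averaging give

$$
|V-\mathbb ED/T|\le a/T+\eta e^{cT/a}.
$$

The right side equals $\epsilon$ for $T=(a/2c)\ln(c/\eta)$.

A change of variables shows that $\Psi^{-1}$ has mean displacement $-D$. This inverse map is generated by the force $-F_w$ and the drive $-\xi(T-t)$, which has the same law as $\xi(t)$. Thus $\mathbb ED$ changes sign under $F_w\to-F_w$, and it is unchanged by translations of $F_w$. This proves the first claim. When $w$ is a multiple of $a/2$, $-F_w$ is a translate of $F_w$, so $\mathbb ED=0$.

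**Stable gel bands.** We next show that the gel realizes Eq. (4).

*Let $k=20$, $J=1$, $K>0$, $m\ge3$, $n\ge5$, and $L_x\ge2m+4$. For $d$ slightly below $2$ and $L_y=nd$, there is a synchronized triangular crystal of $m$ columns of $n$ disks, and a force $f_0>0$, with the following property. If $f+f_m\le f_0$, every trajectory whose positions and phases start close enough to the crystal is a band with $w=mb_*$ and $\delta=2$, where $b_*\approx1.57$. This holds for all $a\geq4$ and every sequence of tumbles.*

For synchronized disks the pair energy is $\Phi=10(2-r)^2$ for *contacts*, $r<2$, and $\Phi=(r-2)^2/4$ for *tethers*, $2<r<4$. We first set $d=2$, treating vertical neighbors as contacts and vertical second neighbors as tethers, with each formula continued smoothly. We move to $d<2$ at the end.

*Equilibrium.* Place staggered vertical columns with gaps $b_1,\dots,b_{m-1}$ in $[1.55,1.65]$, and write $B$ for the sum of two adjacent gaps. The complete list of bonds and their stresses $\omega=\Phi'/r$ is:

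| Bond vector | Type | $\omega$ |
|---|---|---|
| $(0,2)$ | contact | $0$ |
| $(b,\pm1)$ | contact | $\kappa=20-40/\sqrt{b^2+1}$ |
| $(b,\pm3)$ | tether | $\alpha=1/2-1/\sqrt{b^2+9}\in(0.20,0.21)$ |
| $(B,0)$ | tether | $\beta=1/2-1/B\in(0.17,0.197)$ |
| $(B,\pm2)$ | tether | $\gamma=1/2-1/\sqrt{B^2+4}\in(0.22,0.241)$ |
| $(0,4)$ | tether | $1/4$ |

Vertical forces cancel by symmetry. Horizontal forces cancel when no net force crosses any gap:

$$
P(b_j)+\sum_{B\ni j}Q(B)=0,\qquad P=2b(\kappa+\alpha),\quad Q=B(\beta+2\gamma).
\tag{12}
$$

The sum runs over the two spans that contain gap $j$, or the single span at a surface. Direct evaluation on the stated ranges gives

$$
P(1.55)<-4.5,\quad P(1.65)>-1.8,\quad P'>27,\quad 1.9<Q<2.25,\quad 0<Q'<1.5 .
$$

The map $b_j\mapsto P^{-1}(-\sum_{B\ni j}Q)$ therefore sends $[1.55,1.65]^{m-1}$ into itself and contracts by a factor of at most $2/9$. Its fixed point solves Eq. (12).

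Let $b_*$ be the root of $P(b)+2Q(2b)=0$ in the same interval. Subtracting this equation from Eq. (12) and summing absolute values gives

$$
27\sum_j|b_j-b_*|\le6\sum_j|b_j-b_*|+4.5 .
$$

Thus $\sum_j|b_j-b_*|<1/4$. The crystal satisfies Eq. (4) with $w=mb_*$ and roughness at most $b_*/2+1/4<1.1$.

*Second variation.* The contacts are compressed, so we must exclude buckling. Following the usual treatment of prestressed networks [14], we write the second variation of the energy under displacements $\mathbf u$ as

$$
\mathcal H=\Omega+\sum_e(\Phi''-\omega_e)(\hat{\mathbf e}\cdot\Delta_e\mathbf u)^2,\qquad \Omega=\sum_e\omega_e|\Delta_e\mathbf u|^2 ,
$$

where $\Delta_e\mathbf u$ is the difference across bond $e$.

For tethers, $\Phi''-\omega=1/r>0$. A contact with longitudinal strain $\lambda_e$ contributes $40r\lambda_e^2\ge73\lambda_e^2$ to the second term. The contacts triangulate the band, and each belongs to at most two triangles. Writing $\Lambda_\triangle=\sum_{e\in\triangle}\lambda_e^2$, we have

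$$
\mathcal H\ge\Omega+36.5\sum_\triangle\Lambda_\triangle .
\tag{13}
$$

To bound $\Omega$, we drop the $(0,4)$ tethers and express the other tethers through contacts. Let $\mathbf A$ denote the rightward difference of $\mathbf u$ across a diagonal contact, and $\mathbf W$ the upward difference across a vertical contact.

Each $(b,\pm3)$ tether is the long diagonal of a parallelogram made of two triangles. Let $\mathbf W,\mathbf W'$ belong to its vertical sides. The squared differences across its two diagonals sum to those across its four sides, minus $|\mathbf W-\mathbf W'|^2$. Each diagonal contact is a side of two parallelograms and the short diagonal of one. These tethers therefore contribute, in each gap,

$$
\alpha\sum|\mathbf A|^2+\alpha\sum\left(|\mathbf W|^2+|\mathbf W'|^2-|\mathbf W-\mathbf W'|^2\right).
\tag{14}
$$

Each vertical contact bordering the gap appears twice in the last sum.

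For a tether that spans gaps $b$ and $b'$ we use

$$
|\mathbf A+\mathbf A'|^2=\frac Bb|\mathbf A|^2+\frac B{b'}|\mathbf A'|^2-bb'\left|\frac{\mathbf A'}{b'}-\frac{\mathbf A}b\right|^2 .
\tag{15}
$$

A $(B,\pm2)$ tether has one path of two contacts. A $(B,0)$ tether has two, and we give each weight $1/2$. The total coefficient of each $|\mathbf A|^2$ in gap $j$ is then

$$
\kappa+\alpha+\sum_{B\ni j}\left(\gamma+\frac\beta2\right)\frac B{b_j},
$$

which vanishes by Eq. (12).

Now interpolate $\mathbf u$ linearly on each triangle. An interior disk is the apex of a left and a right triangle, with vertical sides $\mathbf W_L$ and $\mathbf W_R$. Let $\mathbf M$ be the value of $\partial_x\mathbf u$ on the right triangle minus that on the left. On the four paths through the disk,

$$
\frac{\mathbf A'}{b'}-\frac{\mathbf A}{b}=\mathbf M\pm\frac{\mathbf W_R}{2b'}\pm\frac{\mathbf W_L}{2b},
$$

with opposite signs for the $\gamma$ tethers and equal signs for the $\beta$ tethers. The negative terms of Eq. (15) at this disk have total magnitude

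$$
bb'\left[(2\gamma+\beta)|\mathbf M|^2+\frac\gamma2\left|\frac{\mathbf W_R}{b'}-\frac{\mathbf W_L}{b}\right|^2+\frac\beta4\left|\frac{\mathbf W_R}{b'}+\frac{\mathbf W_L}{b}\right|^2\right].
$$

Since $\beta<2\gamma$, this is at most $1.85|\mathbf M|^2+0.26(|\mathbf W_L|^2+|\mathbf W_R|^2)$. For each gap it borders, a vertical contact thus gains at least $0.40$ from Eq. (14) and loses at most $0.26$. Hence

$$
\Omega\ge0.14\sum|\mathbf W|^2-0.21\sum|\mathbf W-\mathbf W'|^2-1.85\sum|\mathbf M|^2 .
\tag{16}
$$

*Bounding the negative terms.* Across an interior contact with unit normal $\boldsymbol\nu$ and tangent $\mathbf t$, the gradient of $\mathbf u$ jumps by $\mathbf h\otimes\boldsymbol\nu$ for some vector $\mathbf h$. Diagonal contacts have $\nu_x^2\le0.294$ and $\nu_y^2\le0.732$. For the short diagonal of a parallelogram,

$$
|\mathbf W-\mathbf W'|^2=4\nu_y^2|\mathbf h|^2\le2.93|\mathbf h|^2 .
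$$

Passing above a disk from its left triangle to its right triangle crosses a diagonal, a vertical, and a diagonal contact. The Cauchy–Schwarz inequality gives

$$
|\mathbf M|^2\le1.735\left(0.8|\mathbf h_1|^2+|\mathbf h_2|^2+0.8|\mathbf h_3|^2\right).
$$

Each contact has one lower endpoint, so it enters at most one such bound. The negative terms of Eq. (16) therefore total at most $3.25\sum|\mathbf h|^2$.

Let $\varepsilon$ be the symmetrized gradient, and let brackets denote jumps. Since $[\operatorname{tr}\varepsilon]=\mathbf h\cdot\boldsymbol\nu$ and $2[\varepsilon_{t\nu}]=\mathbf h\cdot\mathbf t$,

$$
\sum|\mathbf h|^2\le2\sum_\triangle\Gamma_\triangle,\qquad \Gamma_\triangle=\sum_{e\in\triangle}\left\{(\operatorname{tr}\varepsilon)^2+4\varepsilon_{t\nu}^2\right\}.
$$

On one triangle, write $\varepsilon_{xx}=s_0+s_1$, $\varepsilon_{yy}=s_0-s_1$, and $\varepsilon_{xy}=s_2$. Put $\chi=(b^2-1)/(b^2+1)\in[0.41,0.5]$. Then

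$$
\Gamma_\triangle=12s_0^2+8(1-\chi^2)s_1^2+4(1+2\chi^2)s_2^2\le12s_0^2+6.66s_1^2+6s_2^2,
$$

$$
\begin{aligned}
\Lambda_\triangle&=3s_0^2-2(1-2\chi)s_0s_1+(1+2\chi^2)s_1^2+2(1-\chi^2)s_2^2\\
&\ge2.46s_0^2+1.27s_1^2+1.5s_2^2,
\end{aligned}
$$

where we used $0.36|s_0s_1|\le0.54s_0^2+0.06s_1^2$. Thus $\Gamma_\triangle\le5.25\Lambda_\triangle$. Because $3.25\times2\times5.25<34.2$, Eqs. (13) and (16) give

$$
\mathcal H\ge0.14\sum|\mathbf W|^2+2.3\sum_\triangle\Lambda_\triangle .
\tag{17}
$$

The right side vanishes only if $\varepsilon=0$ and $\partial_y\mathbf u=0$ on every triangle, which means that $\mathbf u$ is a translation.

*Persistence.* The Jacobian of Eq. (12) is strictly diagonally dominant. By the implicit function theorem, the equilibrium continues to $d$ slightly below $2$, and $\mathcal H$ remains positive apart from translations. No pair distance now equals $2$ or $4$. The bonds we used are then exactly those of Eq. (1), and the interactions are smooth near the crystal.

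At synchrony the linearized position and phase equations decouple. The phase equation is $-K$ times the weighted Laplacian of a connected graph. Let $z$ be the deviation of all positions and phases from the crystal, with their means removed. There are then $\lambda,z_0>0$ such that

$$
\frac{d|z|}{dt}\le-\lambda|z|+\sqrt N\,(f+f_m)\qquad\text{for }|z|\le z_0 .
$$

Take $z_0\le1/2$ and $f_0=\lambda z_0/(2\sqrt N)$. Trajectories cannot leave the ball $|z|<z_0$, so Eq. (4) holds forever with $\delta=2$. This completes the construction.

**Number of disks.** Finally we compare these gels with an isolated disk, of velocity $V_1$, that has the same substrate, motor force, and run time.

*Fix $p$, $\sigma/f>0$, and a ratio $w/a$ that is not a multiple of $1/2$. Take the bands above with $m=n$, $f_m=\sigma\sqrt{2N}$, $f+f_m\le f_0$, and $\tau\ge Na/f$. As $N\to\infty$,*

$$
\frac Vf\to S\,\frac{\mathbb E\,v(\xi_G)}f\ne0,\qquad \frac V{V_1}\sim S\,\frac{\pi\sigma\,\mathbb E\,v(\xi_G)}{A_0}\sqrt{2N},
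\tag{18}
$$

*where $\xi_G$ is a centered Gaussian variable of variance $\sigma^2$ and $A_0=(f^2-g^2)/2+fg\ln(f/g)$.*

In this limit $\eta/f\to0$ and $\zeta/f\to0$, so the error in Eq. (8) is $o(f)$. The function $v(\xi)-\xi$ is bounded and continuous, so the central limit theorem gives the first limit. It is nonzero by Eq. (10).

For the isolated disk, the standard constant-drive calculation [5,7] gives $v_0(\xi)=\xi-fg/(\xi+f-g)$ outside $[-f,g]$, and zero inside. The displacement in each run differs from the constant-drive estimate by at most $a$. Hence

$$
V_1=\frac1\pi\int_0^{f_m}\frac{v_0(\xi)+v_0(-\xi)}{\sqrt{f_m^2-\xi^2}}\,d\xi+O(f/N).
$$

The numerator decays as $\xi^{-2}$, and its integral over $(0,\infty)$ is $A_0$. Thus $V_1\sim A_0/\pi f_m$, which proves Eq. (18).

The enhancement has a simple origin. A strong motor carries a lone disk over the substrate almost undisturbed. In the gel the motors largely cancel, and the remaining drive is comparable to the depinning thresholds. If we instead hold $f_m/f$ fixed, this cancellation pins the gel, and Eq. (11) makes $|V|/f$ exponentially small in $N$. This is the same crossover from slowest to fastest that Albert *et al.* observed on increasing the motor force [12].

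Equation (18) also gives any prescribed number $R$ of reversals. Take $L_x=4w$ and the periods $a=4w/(2j+1)$ for $j=0,\dots,R$. For large $N$, the velocity of one gel, at fixed $f$, $f_m$, and $\tau$, alternates in sign along this list.

## IV. Summary

We have obtained an analytical theory of the ratchet effect for swarmalator gel bands. For long runs the velocity is given by Eqs. (7) and (8), and it reverses each time the width passes a multiple of half the substrate period. The zeros at these widths, the exponential suppression, and the direction of motion in a window of motor forces hold for all run times, up to the stated roughness errors. The Adorjáni model has stable bands of arbitrary size at the simulated interaction parameters. For these bands, neither the number of reversals nor the gain over an isolated disk is bounded, and the gain is available in both directions.

The stability proof requires motor and substrate forces below a size-dependent threshold that we have not estimated, so it does not establish the band condition at the values $f=f_m=1$ of Ref. [12]. We have not shown that random initial conditions coarsen into a single band, and we have not treated the labyrinth or MIPS states. Whether Eq. (9) holds for short runs at all motor forces above threshold remains open. It could be tested by preparing a single gel band and varying its width at fixed substrate period.

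## References

[1] M. C. Marchetti *et al.*, Rev. Mod. Phys. **85**, 1143 (2013); C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).

[2] M. E. Cates and J. Tailleur, Annu. Rev. Condens. Matter Phys. **6**, 219 (2015).

[3] K. P. O'Keeffe, H. Hong, and S. H. Strogatz, Nat. Commun. **8**, 1504 (2017).

[4] B. Adorjáni, A. Libál, C. Reichhardt, and C. J. O. Reichhardt, "Motility induced phase separation and frustration in active matter swarmalators," arXiv:2309.10937.

[5] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993); P. Reimann, Phys. Rep. **361**, 57 (2002).

[6] L. Angelani, A. Costanzo, and R. Di Leonardo, Europhys. Lett. **96**, 68002 (2011); C. Roberts and Z. Zhen, arXiv:2303.07880.

[7] T. Spornhauer, B. Mahault, and J. Zierenberg, arXiv:2609.39255.

[8] I. Derényi and T. Vicsek, Phys. Rev. Lett. **75**, 374 (1995); C. C. de Souza Silva, J. Van de Vondel, M. Morelle, and V. V. Moshchalkov, Nature **440**, 651 (2006); R. M. da Silva, C. C. de Souza Silva, and S. Coutinho, arXiv:0812.5071.

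[9] D. McDermott, C. J. Olson Reichhardt, and C. Reichhardt, arXiv:1606.05684.

[10] M.-B. Wan and Y. Jho, arXiv:1209.2343.

[11] E. M. Craig, M. J. Zuckermann, and H. Linke, "Mechanical coupling in flashing ratchets," arXiv:cond-mat/0602097, and the work on rigid dimers cited there.

[12] B. Albert, A. Libál, C. J. O. Reichhardt, and C. Reichhardt, "Ratchet effects for swarmalators on asymmetric substrates," arXiv:2610.36318.

[13] P. Reimann, Phys. Rev. Lett. **86**, 4992 (2001); D. Cubero and F. Renzoni, Phys. Rev. Lett. **116**, 010602 (2016).

[14] R. Connelly and W. Whiteley, SIAM J. Discrete Math. **9**, 453 (1996).
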